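\documentclass[12pt]{article}
\usepackage[left=2.7cm,right=2.7cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\dt}{\tilde\delta}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\disc}{disc}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\newtheorem{rmk}{Remark}
\newtheorem*{ex1}{Example 1 (cont.)}

\title{Discrete Differential Equations in Several Catalytic Variables,\\
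Descent of Algebraicity and Differential Algebraicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider nonlinear systems of discrete differential equations of fixed-point type, of any order and in any number of catalytic variables, with no nesting assumption. We prove that if the solution is algebraic, or differentially algebraic, when \emph{arbitrary} power series in the size variable $t$ are allowed as coefficients, then it is so over the rational functions. With two catalytic variables, it suffices to examine the solution along one axis. For instance, a first-order equation with separated variables in one catalytic variable forces differential algebraicity in all three variables. We deduce a general form of Tutte's method: two invariant functions give algebraicity, while an invariant function and an invariant differential give differential algebraicity. The differential algebraicity of the Potts model on planar maps and of decoupled quadrant walks then follows from short computations.
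\end{abstract}

\section{Introduction}\label{sec:intro}
\subsection{Context and motivation}

Let $\K$ be a field of characteristic $0$ and $\bu=(u_1,\dots,u_r)$. On $\K[\bu][[t]]$, consider the commuting operators
\[
\Delta_j G:=\frac{G-G|_{u_j=0}}{u_j},\qquad \Delta^\alpha:=\Delta_1^{\alpha_1}\cdots\Delta_r^{\alpha_r}.
\]
A \emph{system of discrete differential equations} (DDEs) of order $k\ge1$ in the catalytic variables $\bu$ is a system
\begin{equation}\label{eq:sys}
F=f(\bu)+t\cdot Q\big((\Delta^\alpha F)_{\alpha\in\{0,\dots,k\}^r},\,t,\,\bu\big),
\end{equation}
where $F=(F_1,\dots,F_n)$ and $f,Q$ are vectors of polynomials over $\K$. It has a unique solution in $\K[\bu][[t]]^n$. Specializations of $F$ may occur, because $G|_{u_j=0}=G-u_j\Delta_jG$. Discrete derivatives at another point are brought to the origin by a translation.

For $r=1$ the solution is always algebraic. For $r\geq2$ this fails, and the solution need not satisfy any differential equation~\cite{DHRS}. Yet some of the best known problems of the subject do have algebraic or differentially algebraic (\emph{D-algebraic}) solutions.

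\begin{ex}\label{ex:potts}
The generating function $M=M(x,y)$ of the $q$-state Potts model on planar maps satisfies~\cite{BBM11,BBM17}, with $\beta=\nu-1$,
\begin{equation}\label{eq:potts}
\begin{split}
M=1&+xywt\,(\beta(y-1)+qy)\,M\,M(1,y)+xyt\,(x\nu-1)\,M\,M(x,1)\\
&+xywt\beta\,\frac{xM-M(1,y)}{x-1}+xyt\,\frac{yM-M(x,1)}{y-1}.
\end{split}
\end{equation}
This is a DDE of order $1$ in $u=x-1$ and $v=y-1$. The main result of~\cite{BBM17} is a differential system in $t$, which shows that $M(1,1)$ is D-algebraic.
\end{ex}

Such problems are usually solved in two stages. First, $t$ is treated as a parameter and the dependence on a catalytic variable is determined. The answer contains unknown series in $t$. Second, one must show that these series are themselves algebraic or D-algebraic. This does not follow from the first stage alone: $1/(1-a(t)u)$ is rational in $u$ for every $a\in t\K[[t]]$. The second stage has so far been carried out separately for each family of models.

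\paragraph{Main goals:} We want to show that the second stage is automatic for all systems~\eqref{eq:sys}, and to obtain criteria for algebraicity and D-algebraicity that apply to nonlinear, non-nested equations.

\subsection{Previous works}

Bousquet-M\'elou and Jehanne~\cite{BMJ} proved algebraicity for $r=n=1$. Notarantonio and Yurkevich~\cite{NY} gave a constructive proof for $r=1$ and any $n$, and raised the question of several catalytic variables. When these variables are nested, algebraicity follows from Popescu's theorem~\cite{Popescu}.

Outside the nested case, the main algebraic tool is Tutte's method of invariants~\cite{Tutte}. Bernardi and Bousquet-M\'elou applied it to~\eqref{eq:potts}. They obtained algebraicity for special values of $q$ in~\cite{BBM11}, and derived from it the differential system of~\cite{BBM17}. They point out there that other solutions of the model describe the dependence on $y$, while leaving the dependence on $t$ unclear. The method was adapted to quadrant walks in~\cite{BBMR}, to three-quadrant walks in~\cite{BM}, and to large steps in~\cite{BH}. The algebraicity proofs eliminate poles between invariants, model by model, until an equation covered by~\cite{BMJ} is reached.

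For weighted quadrant walks with small steps, the passage from the catalytic variables to $t$ is due to Dreyfus~\cite{Dreyfus} for D-algebraicity, and to Dreyfus, Elvey Price and Raschel~\cite{DEPR} for algebraicity and D-finiteness. These works use the elliptic uniformization of the kernel curve. We know of no earlier general statement for nonlinear equations or for systems.

\subsection{Contributions}

Throughout, $\LL:=\K((t))$. Let $\lambda$ be a derivation and $E$ a field stable under $\lambda$. A series $G$ is \emph{$\lambda$-algebraic} over $E$ if $G,\lambda G,\lambda^2G,\dots$ are algebraically dependent over $E$. It is \emph{D-algebraic} over $E$ if it is $\lambda$-algebraic for $\lambda=\partial_t$ and for each $\lambda=\partial_{u_j}$. A vector has one of these properties if all its components have it.

\begin{thm}\label{thm:main}
Let $F$ be the solution of~\eqref{eq:sys}, for any $n$, $k$ and $r$.
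\begin{itemize}
\item[(a)] If $F$ is algebraic over $\LL(\bu)$, then it is algebraic over $\K(t,\bu)$.
\item[(b)] If $F$ is D-algebraic over $\LL(\bu)$, then it is D-algebraic over $\K(t,\bu)$.
\end{itemize}
\end{thm}

Part (a) is close in spirit to Artin approximation. Part (b) is the main point. Its hypothesis asks for a differential equation in $t$, but the coefficients of that equation may be arbitrary series in $t$. We shall see that such an equation can be deduced from the dependence on the catalytic variables alone.

Now let $r=2$ and $\bu=(u,v)$. Put $\cM_u:=\Frac\K[u][[t]]$ and $\cM_v:=\Frac\K[v][[t]]$. The \emph{boundary series} are the coefficients $[u^j]F_i\in\K[v][[t]]$ with $j<k$. An element $y\in\cM_v$ is \emph{separated} if it is algebraic over $\LL(v)$, or if there are $x_1,\dots,x_m$ algebraic over $\LL(v,y)$ and $\rho_j$ algebraic over $\LL(x_j)$ such that
\begin{equation}\label{eq:sep}
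\sum_j\rho_j\,\partial_vx_j=0\qquad\text{and}\qquad\sum_j\rho_j\,\frac{\partial x_j}{\partial y}\ne0 .
\end{equation}
Here $\partial/\partial y$ is taken at fixed $v$. This definition involves no derivative in $t$. It covers abelian integrals, their exponentials, and elliptic functions of abelian integrals.

\begin{thm}\label{thm:two}
Let $F$ be the solution of~\eqref{eq:sys} with $r=2$.
\begin{itemize}
\item[(a)] If the boundary series are algebraic over $\LL(v)$, then $F$ is algebraic over $\K(t,u,v)$.
\item[(b)] If they are $\partial_v$-algebraic over $\LL(v)$, then $F$ is both $\partial_u$-algebraic and $\partial_v$-algebraic over $\K(t,u,v)$.
\item[(c)] If they are D-algebraic over $\LL(v)$, then $F$ is D-algebraic over $\K(t,u,v)$. This is the case if they are algebraic over a field generated over $\LL(v)$ by separated elements.
\end{itemize}
\end{thm}

Our third result concerns invariants. Call $\cK\in\K[u,v][[t]]$ a \emph{kernel} if it is squarefree, its reduction modulo $t$ is a nonzero multiple of $uv$, and none of its prime factors divides a nonzero element of $\K[u][[t]]$ or $\K[v][[t]]$. For each prime factor $g$, the fields $\cM_u$ and $\cM_v$ then embed in $\Frac(\K[u,v][[t]]/(g))$. We write $\equiv$ for equality in all these residue fields. A pair $(I,J)\in\cM_u\times\cM_v$ is an \emph{invariant of weight $m\ge0$} if
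\[
I\cdot(\partial_v\cK)^m\equiv J\cdot(-\partial_u\cK)^m .
\]
In other words, $I\,du^m=J\,dv^m$ on the curve $\cK=0$.

\begin{thm}\label{thm:inv}
Let $F$ be the solution of~\eqref{eq:sys} with $r=2$, and let $\cK$ be any kernel.
\begin{itemize}
\item[(a)] Let $(I,J)$ and $(I_1,J_1)$ be invariants of weight $0$. If $v$ and the boundary series are algebraic over $\LL(J,J_1)$, then $F$ is algebraic over $\K(t,u,v)$.
\item[(b)] Let $(I,J)$ be an invariant of weight $0$ such that the boundary series are algebraic over $\LL(v,J)$. Let $(I_1,J_1)$ be an invariant of weight $m\geq1$ with $J_1=(\rho\,\partial_v\xi)^m\neq0$, where $\rho$ is algebraic over $\LL(\xi)$, and $\LL(\xi,J)$ and $\LL(v,J)$ have the same algebraic closure. Then $F$ is D-algebraic over $\K(t,u,v)$.
\end{itemize}
\end{thm}

No elimination of poles is needed, and no equation in one catalytic variable has to be put in fixed-point form. We also prove that a second functional equation with a coprime kernel forces algebraicity (Proposition~\ref{prop:second}).

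\paragraph{Structure of the paper:} Section~\ref{sec:strategy} outlines the argument and treats Example~\ref{ex:potts}. Theorems~\ref{thm:main} and~\ref{thm:two} are proved in Section~\ref{sec:proofs}. Section~\ref{sec:criteria} contains the proof of Theorem~\ref{thm:inv} and the criterion by a second equation. Section~\ref{sec:conclusion} lists what remains open.

\paragraph{Notations:} We put $\cO:=\K[\bu][[t]]$ and $\cM:=\Frac\cO$. The ring $\cO$ is a unique factorization domain~\cite{Samuel}. Algebraic elements are taken in an algebraic closure of $\cM$, to which derivations extend uniquely. We freely use the following standard facts. The elements that are $\lambda$-algebraic over $E$ form an algebraically closed field. It is stable under $\lambda$ and contains every element killed by $\lambda$. Being $\lambda$-algebraic is transitive in towers of fields.

\section{General strategy and application to a first example}\label{sec:strategy}

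Suppose that $F$ is described by finitely many series in $t$, and that one of them is not D-algebraic. That series can be varied infinitesimally, in a way that is compatible with $\partial_t$ and depends on one arbitrary function. This gives a variation $\dt F$, which is a priori only a Taylor series in $\bu$. We show that it is meromorphic, and then that it has no poles. It therefore lies in the space where the linearization of~\eqref{eq:sys} is contracting, so it is zero. This is a contradiction. The use of K\"ahler differentials to detect differential transcendence goes back to Johnson~\cite{Johnson}. The step that carries the proof is the absence of poles.

Before giving details, we show how the results are used. The following remark provides kernels.

\begin{rmk}\label{rmk:kernel}
Suppose that $\cK$ reduces to $uv$ modulo $t$, and that $\cK(u,0)/t$ and $\cK(0,v)/t$ are nonzero elements of $\K[u]$ and $\K[v]$. Then $\cK$ is a kernel. It is squarefree because $uv$ is. Suppose that a prime factor $g$ divides a nonzero $p\in\K[u][[t]]$, with $t\nmid p$. Then $g$ reduces to a scalar multiple of $u$, so it has a root $u=U\in t\K[v][[t]]$. From $p(U)=0$ we get $\partial_vU=0$. Then $\cK(U,0)=0$ gives $U=0$, which contradicts $\cK(0,v)\ne0$. The case of $\K[v][[t]]$ is symmetric.
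\end{rmk}

\begin{ex1}
Let $q,\nu,w\in\K$ with $q(q-4)\beta w\ne0$. Write~\eqref{eq:potts} as $KM=R$, where
\begin{align*}
K&=1-xywt(\beta v+qy)M(1,y)-xyt(x\nu-1)M(x,1)-\frac{x^2ywt\beta}{u}-\frac{xy^2t}{v},\\
R&=1-\frac{xywt\beta\,M(1,y)}{u}-\frac{xyt\,M(x,1)}{v}.
\end{align*}
The series $\cK:=uvK$ satisfies $\cK(u,0)=-txu$ and $\cK(0,v)=-tw\beta yv$. It is a kernel by Remark~\ref{rmk:kernel}, and $K\equiv R\equiv0$. Put $a=u/x$, $b=v/y$ and
\[
I=1-a-t\beta xM(x,1)-\frac{tw\beta}{a},\qquad J=b+twqyM(1,y)+\frac tb .
\]
Then $K-uvR=xy(I-J)$, so $(I,J)$ has weight $0$. Eliminating $M(x,1)$ and $M(1,y)$ from $R\equiv0$ gives
\[
qa^2+q\beta ab+\beta^2b^2-q(1-J)a-\beta^2Jb+\beta t(\beta+qw)\equiv0 .
\]
This is a conic in $(a,b)$, and its centre $(a_0(J),b_0(J))$ is affine in $J$. It can be written
\[
q(a-a_0)^2+q\beta(a-a_0)(b-b_0)+\beta^2(b-b_0)^2\equiv\varrho(J),
\]
where $(4-q)\varrho(J)=(q\nu+\beta^2)J^2-q(\nu+1)J+q+\beta t(q-4)(\beta+qw)$. The invariant $J$ and the polynomial $(4-q)\varrho$ are those of~\cite{BBM11,BBM17}.

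If $J$ is algebraic over $\LL(v)$, then $M$ is algebraic by Theorem~\ref{thm:two}(a). Otherwise, set
\[
\zeta=\frac{a-a_0(I)}{\sqrt{\varrho(I)}},\qquad \xi=\frac{b-b_0(J)}{\sqrt{\varrho(J)}},\qquad\gamma=\beta^2q(q-4).
\]
Over each residue field, with matching square roots, $q\zeta^2+q\beta\zeta\xi+\beta^2\xi^2=1$. Since $\xi$ is transcendental over $\LL$, so is $\zeta$. Differentiate this relation along the curve and square the result, using
\[
(2q\zeta+q\beta\xi)^2=4q+\gamma\xi^2,\qquad (q\beta\zeta+2\beta^2\xi)^2=4\beta^2+\gamma\zeta^2 .
\]
We find that
\[
\left(\frac{(\partial_u\zeta)^2}{4\beta^2+\gamma\zeta^2},\ \frac{(\partial_v\xi)^2}{4q+\gamma\xi^2}\right)\in\cM_u\times\cM_v
\]
is an invariant of weight $2$. By Theorem~\ref{thm:inv}(b), the complete series $M(x,y)$ is D-algebraic in $t$, $x$ and $y$. This recovers the D-algebraicity statement of~\cite{BBM17}, though not its explicit system, without passing through special values of $q$.
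\end{ex1}

\section{Proofs of Theorem~\ref{thm:main} and Theorem~\ref{thm:two}}\label{sec:proofs}

\subsection{The descent step}

Both theorems follow from one proposition, used with two different base fields. Let $s\in\{0,1\}$ and split $\bu$ into $\bw=(u_1,\dots,u_s)$ and $\bz=(u_{s+1},\dots,u_r)$. Put
\[
B:=\Frac\K[\bw][[t]],\qquad B_0:=\begin{cases}\K(t)&\text{if }s=0,\\ \LL(u_1)&\text{if }s=1.\end{cases}
\]

\begin{prop}\label{prop:descent}
Let $F$ be the solution of~\eqref{eq:sys}, and let $\alpha$ range over $\{0,\dots,k\}^r$.
\begin{itemize}
\item[(i)] If all $\Delta^\alpha F$ are algebraic over $B(\bz)$, then $F$ is algebraic over $B_0(\bz)$.
\item[(ii)] Let $\partial=\partial_t$, or let $s=1$ and $\partial=\partial_{u_1}$. If all $\Delta^\alpha F$ are $\lambda$-algebraic over $B(\bz)$ for $\lambda=\partial$ and for each $\lambda=\partial_{z_j}$, then $F$ is $\partial$-algebraic over $B_0(\bz)$.
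\end{itemize}
\end{prop}

Let $\cR\subset\cM$ be the localization of $\cO$ at the nonzero elements of $\K[\bw][[t]]$. It is a unique factorization domain containing $B[\bz]$. The discrete derivatives in the variables $\bz$ extend to it $B$-linearly. For $\bc\in\K^{r-s}$, Taylor expansion embeds $\cR$ in $B[[\bz-\bc]]$.

\begin{lem}\label{lem:transv}
Let $g$ be a prime element of $\cO$ that is not a unit of $\cR$. Then $g\nmid\partial_{z_j}g$ for some $j$.
\end{lem}
\begin{proof}
Suppose that $\partial_{z_j}g=h_jg$ with $h_j\in\cO$ for all $j$. As $g\bmod t$ is a nonzero polynomial, comparing degrees gives $h_j\in t\cO$. The form $\sum h_j\,dz_j$ is closed. Integrating coefficientwise in $t$, we find $H\in t\cO$ with $\partial_{z_j}H=h_j$ for all $j$. Then $ge^{-H}$ lies in $\K[\bw][[t]]$, so $g$ is a unit of $\cR$.
\end{proof}

Let $Q_{i,\alpha}\in\cO^n$ be the partial derivative of $Q$ with respect to its argument $\Delta^\alpha F_i$, evaluated at the solution. On $\cR$, define $\Delta_*^\alpha:=\Delta^\alpha$ if $s=0$, and $\Delta_*^\alpha:=u_1^{-\alpha_1}\Delta_2^{\alpha_2}\cdots\Delta_r^{\alpha_r}$ if $s=1$.

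\begin{lem}\label{lem:contract}
If $G\in\cR^n$ satisfies $G=t\sum_{i,\alpha}Q_{i,\alpha}\,\Delta_*^\alpha G_i$, then $G=0$.
\end{lem}
\begin{proof}
The equation is $B$-linear. We may therefore assume that $G\in\cO^n$ and, if $s=1$, that $u_1^k$ divides $G$. Then $\Delta_*^\alpha G=\Delta^\alpha G$. Since $\Delta^\alpha$ preserves $t^m\cO$, induction gives $G\in t^m\cO^n$ for every $m$.
\end{proof}

We also use the following consequence of Zariski's local uniformization theorem~\cite{Zariski}. Let $\cE$ be a finitely generated extension of a field $B_1$ of characteristic $0$, and let $W\supset B_1$ be a valuation ring of $\cE$. Then $W$ is a filtered union of local rings of smooth $B_1$-varieties. Hence
\begin{equation}\label{eq:flat}
\text{the module of differentials }\Omega_{W/B_1}\text{ is flat over }W .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:descent}(ii)]
For a ring $A$ on which $\partial$ acts, let $A[\theta]$ be the ring of operators $\sum a_j\theta^j$, with $\theta a=a\theta+\partial a$. We let $\partial$ act on $A[\theta]$ as left multiplication by $\theta$. The operators $\partial_{z_j}$ and the discrete derivatives in $\bz$ act on the coefficients.

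\medskip\noindent\textbf{Step 1: construction of a variation.}
If $G$ is $\lambda$-algebraic, differentiating a minimal equation expresses some $\lambda^{e+1}G$ rationally in terms of $G,\dots,\lambda^eG$. Hence there is a finite family $\mathbf y\subset\cO$, containing all $\Delta^\alpha F_i$, such that $B(\bz,\mathbf y)$ is stable under $\partial$ and all $\partial_{z_j}$. Write the corresponding first derivatives of the members of $\mathbf y$ as fractions in $\bz,\mathbf y$ over $B$, with a common denominator $S(\bz,\mathbf y)\neq0$. Since $\K$ is infinite, there is $\bc\in\K^{r-s}$ at which $S(\bz,\mathbf y)$ does not vanish.

Let $\Sigma\subset B$ be the finite set formed by the coefficients of these fractions and by the values $\mathbf y|_{\bz=\bc}$. Differentiating repeatedly in $\bz$ shows that all Taylor coefficients of $\mathbf y$ at $\bc$ lie in $B_0(\Sigma)$. Let $B_1$ be the $\partial$-field generated by $\Sigma$ over $B_0$. Then $\cE:=B_1(\bz,\mathbf y)$ is finitely generated over $B_1$, and stable under $\partial$ and all $\partial_{z_j}$.

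We claim that every Taylor coefficient of $F$ at $\bc$ is $\partial$-algebraic over $B_0$. Suppose that one of them, $a$, is not. The space $B\otimes_{B_1}\Omega_{B_1/B_0}$ is a left $B[\theta]$-module, with $\theta\,dx=d(\partial x)$, and it is generated by $d\Sigma$. In characteristic $0$, algebraically independent elements have linearly independent differentials, so $da$ is not a torsion element. The ring $B[\theta]$ is left and right Euclidean, so the quotient of this module by its torsion is free. Composing $d$ with a suitable coordinate gives a $B_0$-derivation
\[
\delta:B_1\to B[\theta]\qquad\text{with}\qquad\delta(\partial x)=\theta\,\delta(x),\quad\delta(a)\ne0 .
\]
Apply $\delta$ coefficientwise on the ring $B_1[\bz,\mathbf y,1/S]\subset B_1[[\bz-\bc]]$. The operators in $\delta(B_0(\Sigma))$ have bounded order, so the values lie in $B[[\bz-\bc]][\theta]$. Passing to fractions, we obtain a derivation
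\[
\dt:\cE\to\Phi[\theta],\qquad\Phi:=\Frac B[[\bz-\bc]]\supset\cM .
\]
It extends $\delta$, kills $B_0(\bz)$, and commutes with $\partial$ and with all $\partial_{z_j}$. Moreover $\dt F\neq0$.

\medskip\noindent\textbf{Step 2: $\dt(\cE)\subset\cM[\theta]$.}
Let $y\in\cE$. Choose a nonzero relation $P(y,\partial y,\dots,\partial^ey)=0$ over $B_1(\bz)$ of minimal degree. Applying $\dt$ gives $\ell\cdot\dt y=\omega$, where $\omega\in\cM[\theta]$ and
\[
\ell=\sum_j(\partial P/\partial Y_j)(y,\dots,\partial^ey)\,\theta^j\in\cM[\theta].
\]
By minimality, $\ell\ne0$. Write $\omega=\ell\omega_1+\omega_2$ in $\cM[\theta]$, with $\omega_2$ of smaller order than $\ell$. Then $\ell\cdot(\dt y-\omega_1)=\omega_2$. Orders add in $\Phi[\theta]$, so $\dt y=\omega_1$.

\medskip\noindent\textbf{Step 3: $\dt(\cE\cap\cR)\subset\cR[\theta]$.}
Let $g\in\cO$ be a prime of $\cR$. Let $V=\cR_{(g)}$ be its discrete valuation ring, and put $W=V\cap\cE$. As $\cR$ is the intersection of the rings $V$, it suffices to prove that $\dt y\in V[\theta]$ for $y\in W$.

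Both $V$ and $W$ are stable under $\partial$ and all $\partial_{z_j}$, and $\dt(B_1)\subset V[\theta]$. Thus $\dt$ induces a $V$-linear map
\[
\varphi:V\otimes_W\Omega_{W/B_1}\to\cM[\theta]/V[\theta],\qquad dx\mapsto\dt x .
\]
Its source has finite rank, and is torsion-free by~\eqref{eq:flat}.

By Lemma~\ref{lem:transv}, there is a variable $z$ in $\bz$ such that $\partial_zg$ is a unit of $V$. The derivation
\[
D:=\partial-\frac{\partial g}{\partial_zg}\,\partial_z
\]
preserves $V$ and kills $g$. Expand $D^j=\sum_{e,e'}c_{j,e,e'}\,\partial^e\partial_z^{e'}$, with coefficients in $V$, and put $\eta_j:=\sum_{e,e'}c_{j,e,e'}\otimes d(\partial^e\partial_z^{e'}y)$. Then $\varphi(\eta_j)$ is the class of $D^j(\dt y)$.

Finite rank gives a nontrivial relation $\sum_jc_j\eta_j=0$ with $c_j\in V$. By torsion-freeness we may divide it by a power of $g$, so that some $c_j$ is a unit. Applying $\varphi$ yields
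\begin{equation}\label{eq:primitive}
\sum_jc_j\,D^j(\dt y)\in V[\theta].
\end{equation}
Suppose that $\dt y=g^{-m}H$, with $m\ge1$ and $H\in V[\theta]\setminus gV[\theta]$. Since $Dg=0$, relation~\eqref{eq:primitive} says that $\sum_jc_jD^jH$ vanishes modulo $g$. But $D$ acts by
\[
D(x\theta^e)=x\theta^{e+1}+(Dx)\theta^e .
\]
Modulo $g$, it therefore raises the order by one and keeps the leading coefficient. The term with the largest $j$ such that $c_j$ is a unit cannot cancel. This contradiction proves that $\dt y\in V[\theta]$.

\medskip\noindent\textbf{Step 4: $\dt F=0$.}
Let $u_j$ be one of the variables $\bz$, and let $y=\Delta^\alpha F_i$ with $\alpha_j<k$. Write $y=y_0+u_j\Delta_jy$, where $y_0=y|_{u_j=0}\in\cE$. Then
\[
\dt y=\dt y_0+u_j\,\dt(\Delta_jy).
\]
By Step~3, all three variations lie in $\cR[\theta]$. The coefficients of $\dt y_0$ do not depend on $u_j$, because $\dt$ commutes with $\partial_{u_j}$. Hence $\dt(\Delta_jy)=\Delta_j(\dt y)$.

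If $s=1$, the Taylor coefficients of $y|_{u_1=0}$ lie in $\LL\subset B_0$. So $\dt$ kills this series, and $\dt(\Delta_1y)=u_1^{-1}\dt y$ when $\alpha_1<k$. In all cases we obtain $\dt(\Delta^\alpha F_i)=\Delta_*^\alpha(\dt F_i)$.

Now apply $\dt$ to~\eqref{eq:sys}. The coefficient of each power of $\theta$ in $\dt F$ satisfies the equation of Lemma~\ref{lem:contract}. So $\dt F=0$, which contradicts Step~1 and proves the claim made there.

\medskip\noindent\textbf{Step 5: conclusion.}
Let $B'$ be the field of elements of $B$ that are $\partial$-algebraic over $B_0$. We have shown that $F_i\in B'[[\bz-\bc]]$. By hypothesis, some monomials in $\bz,F_i,\partial F_i,\dots$ are linearly dependent over $B$. They all lie in $B'[[\bz-\bc]]$. Apply to the relation a $B'$-linear map $B\to B'$ that does not kill all its coefficients. This gives a nonzero relation over $B'$. Thus $F_i$ is $\partial$-algebraic over $B'(\bz)$, hence over $B_0(\bz)$.
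\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:descent}(i)]
The argument is the same, without $\theta$. Let $\cE$ be the finite extension of $B(\bz)$ generated by the $\Delta^\alpha F_i$, and take $\bc=0$. Suppose that a Taylor coefficient of $F$ is transcendental over $B_0$. Choose a $B_0$-derivation $\delta:B\to B$ that does not kill it, and let $\dt$ act coefficientwise. Differentiating minimal polynomials shows that $\dt(\cE)\subset\cE$.

With $V$ and $W$ as in Step~3 and $y\in W$, the element $dy-\sum_j(\partial_{z_j}y)\,dz_j$ of $\Omega_{W/B}$ is torsion, because $\cE$ is algebraic over $B(\bz)$. By~\eqref{eq:flat} it is zero. The derivation $W\to\cM/V$ induced by $\dt$ kills $B$ and $\bz$, so it kills $y$. Hence $\dt(\cE\cap\cR)\subset\cR$. Step~4 applies unchanged and gives a contradiction. Step~5, with $B'$ the algebraic closure of $B_0$ in $B$, ends the proof.
\end{proof}

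\subsection{Proof of Theorem~\ref{thm:main}}

\begin{lem}\label{lem:sections}
Let $\lambda$ be $\partial_t$ or some $\partial_{u_i}$. If $G\in\cO$ is algebraic, respectively $\lambda$-algebraic, over $\LL(\bu)$, then so are $G|_{u_j=0}$ and $\Delta_jG$.
\end{lem}
\begin{proof}
It suffices to treat $G|_{u_j=0}$, and there is nothing to prove if $\lambda=\partial_{u_j}$. Otherwise take an equation for $G$ with coefficients in $\LL[\bu]$, not all divisible by $u_j$, and set $u_j=0$.
\end{proof}

By Lemma~\ref{lem:sections}, Proposition~\ref{prop:descent} applies with $s=0$. Its part (i) gives (a). Under the hypothesis of (b), its part (ii) shows that $F$ is $\partial_t$-algebraic over $\K(t,\bu)$. Finally, the elements of $\LL$ are killed by $\partial_{u_j}$. So $F$, being $\partial_{u_j}$-algebraic over $\LL(\bu)$, is also $\partial_{u_j}$-algebraic over $\K(t,\bu)$. \qed

\subsection{Proof of Theorem~\ref{thm:two}}

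We start with the last sentence of the theorem. The proof rests on the Gauss--Manin connection, in the manner of~\cite{Manin}.

\begin{lem}\label{lem:sep}
A separated element $y\in\cM_v$ is D-algebraic over $\LL(v)$.
\end{lem}
\begin{proof}
We may assume that $y$ is transcendental over $\LL(v)$. Let $C$ be the algebraic closure of $\LL(v,y)$. It contains every element of $\overline{\cM_v}$ killed by $\partial_v$. By~\eqref{eq:sep}, $\partial_vy\in C$, so $y$ is $\partial_v$-algebraic.

Discard the $x_j$ that are algebraic over $\LL$. For $\sigma$ algebraic over $\LL(x_j)$, let $\sigma'$ be its derivative in $x_j$, and $\sigma^\flat$ its derivative in $t$ at fixed $x_j$. Choose a nonzero $h_j\in\LL[x_j]$ such that $R_j:=\LL[x_j,1/h_j,\rho_j]$ is finite \'etale over $\LL[x_j,1/h_j]$. This ring is stable under both derivations. The quotient $R_j/R_j'$ is the first de Rham cohomology group of a smooth affine curve, so it has finite dimension over $\LL$.

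Let $\cV$ be the $\LL$-vector space of all $\phi\in\overline{\cM_v}$ such that
\begin{equation}\label{eq:prim}
\partial_v\phi=\sum_j\sigma_j\,\partial_vx_j\qquad\text{for some }\sigma_j\in R_j .
\end{equation}
If $\sigma_j=\tau_j'$ with $\tau_j\in R_j$ for all $j$, then $\phi-\sum\tau_j$ is killed by $\partial_v$, so $\phi\in C$. Hence $\cV$ has finite dimension modulo $C$, and the field $C(\cV)$ has finite transcendence degree over $\LL$.

The chain rule and~\eqref{eq:prim} give
\[
\partial_v\Big(\partial_t\phi-\sum_j\sigma_j\,\partial_tx_j\Big)=\sum_j\sigma_j^\flat\,\partial_vx_j ,
\]
so that
\begin{equation}\label{eq:GM}
\partial_t\phi-\sum_j\sigma_j\,\partial_tx_j\in\cV .
\end{equation}
By~\eqref{eq:sep}, we may take $\phi=0$ and $\sigma_j=\rho_j$. This shows that $\sum\rho_j\partial_tx_j\in\cV$. This sum differs from $(\sum\rho_j\,\partial x_j/\partial y)\,\partial_ty$ by an element of $C$. Therefore $\partial_ty\in C(\cV)$, and so $\partial_tC\subset C(\cV)$. By~\eqref{eq:GM}, also $\partial_t\cV\subset C(\cV)$. The field $C(\cV)$ is thus stable under $\partial_t$, and $y$ is $\partial_t$-algebraic over $\LL(v)$.
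\end{proof}

Now take $s=1$, so that $B=\cM_u$, $B_0=\LL(u)$ and $\bz=v$. Let $E$ be the field generated over $\cM_u(v)$ by the boundary series. Expanding the discrete derivatives gives
\[
\Delta^\alpha F_i-u^{-\alpha_1}v^{-\alpha_2}F_i\in E .
\]
So~\eqref{eq:sys} is a system of $n$ polynomial equations for $F$ over $E$. Its Jacobian determinant at $F$ lies in $1+t\,\K[u^{\pm1},v^{\pm1}][[t]]$ and is therefore nonzero. Hence all $\Delta^\alpha F$ are algebraic over $E$.

In case (a), they are then algebraic over $B(v)$. By Proposition~\ref{prop:descent}(i), $F$ is algebraic over $\LL(u,v)$, and Theorem~\ref{thm:main}(a) applies.

In case (b), the boundary series are $\partial_v$-algebraic and are killed by $\partial_u$. So all $\Delta^\alpha F$ are $\partial_u$-algebraic and $\partial_v$-algebraic over $B(v)$. By Proposition~\ref{prop:descent}(ii) with $\partial=\partial_u$, the vector $F$ is $\partial_u$-algebraic over $\LL(u,v)$. Since $\partial_u$ kills $\LL$ and $\partial_v$ kills $B$, both conclusions of (b) follow by transitivity.

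In case (c), Proposition~\ref{prop:descent}(ii) also applies with $\partial=\partial_t$. Together with (b), it shows that $F$ is D-algebraic over $\LL(u,v)$. Theorem~\ref{thm:main}(b) ends the proof. \qed

\begin{rmk}
By Lemma~\ref{lem:sections}, the three hypotheses on the boundary series are also necessary. In particular, the solution of any system of DDEs in two catalytic variables is D-algebraic in $u$ if and only if it is D-algebraic in $v$.
\end{rmk}

\section{Two strategies for systems in two catalytic variables}\label{sec:criteria}

\subsection{Invariants}

The first half of the next proof is the invariant lemma of~\cite{BBMR,BM}. The dimension count in the second half replaces the elimination of poles.

\begin{lem}\label{lem:liouville}
If $(I,J)$ and $(I_1,J_1)$ are invariants of weight $0$, then $J$ and $J_1$ are algebraically dependent over $\LL$.
\end{lem}
\begin{proof}
Put $T_u=\K[u][[t]][1/t]$ and $T_v=\K[v][[t]][1/t]$. We first show that an invariant $(X,Y)\in T_u\times T_v$ of weight $0$ satisfies $X=Y\in\LL$. Subtracting $X|_{u=0}$ from both components, we may assume that $X|_{u=0}=0$. If $(X,Y)\neq(0,0)$, scale by a power of $t$ so that $X$ and $Y$ lie in $\cO$ and their reductions $X_0(u)$ and $Y_0(v)$ modulo $t$ are not both zero. As $\cK$ is squarefree, it divides $X-Y$. So $uv$ divides $X_0-Y_0$. Setting $u=0$ gives $Y_0=0$, and setting $v=0$ then gives $X_0=0$. This is a contradiction.

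Next, choose a nonzero $p\in T_u$ with $pI,pI_1\in T_u$. The space $T_u/pT_u$ has finite dimension over $\LL$, by Weierstrass division. If $P\in\LL[X_1,X_2]$ has degree at most $N$, then $P(I,I_1)\in p^{-N}T_u$. So the condition $P(I,I_1)\in T_u$ amounts to $O(N)$ linear conditions on $P$. The same holds for the condition $P(J,J_1)\in T_v$. These polynomials form a space of dimension $\binom{N+2}{2}$. For large $N$, some nonconstant $P$ therefore satisfies both conditions. By the first paragraph, $P(J,J_1)\in\LL$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
(a) By Lemma~\ref{lem:liouville}, the field $\LL(J,J_1)$ has transcendence degree at most $1$ over $\LL$. As $v$ is algebraic over it, the boundary series are algebraic over $\LL(v)$. Apply Theorem~\ref{thm:two}(a).

(b) By Theorem~\ref{thm:two}(a), we may assume that $J$ is transcendental over $\LL(v)$. Then $I\notin\LL$, so $\partial_uI$ and $\partial_vJ$ are nonzero. The derivation $(\partial_v\cK)\partial_u-(\partial_u\cK)\partial_v$ acts on each residue field of $\cK$. By Lemma~\ref{lem:transv} and squarefreeness, $\partial_u\cK$ and $\partial_v\cK$ are nonzero in these fields. Applying this derivation to $I\equiv J$ shows that $(\partial_uI,\partial_vJ)$ has weight $1$. Hence
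\[
\big(I_1/(\partial_uI)^m,\ J_1/(\partial_vJ)^m\big)
\]
has weight $0$. By Lemma~\ref{lem:liouville}, its second component is algebraic over $\LL(J)$. Taking an $m$th root gives
\[
\rho\,\partial_v\xi-\sigma\,\partial_vJ=0,\qquad\text{with }\sigma\text{ algebraic over }\LL(J).
\]
This is the first condition of~\eqref{eq:sep} for $y=J$. If the second one failed, we would have $\rho\,\partial\xi/\partial J=\sigma$. The derivative of $\xi$ in $v$ at fixed $J$ would then vanish. So $\xi$, and with it $v$, would be algebraic over $\LL(J)$, which is excluded. Thus $J$ is separated, and Theorem~\ref{thm:two}(c) applies.
\end{proof}

\begin{ex}
Consider weighted walks in the quadrant that start at $(i,j)$, with step polynomial $S(u,v)$. Assume that the smallest exponent of each variable in $S$ is $-1$. Their generating function $F$ solves a DDE of order $1$. The series $\cK=uv(1-tS)$ is a kernel by Remark~\ref{rmk:kernel}, and
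\[
\cK F=u^{i+1}v^{j+1}+\cK(u,0)F(u,0)+\cK(0,v)F(0,v)-\cK(0,0)F(0,0).
\]
Suppose that the model \emph{decouples}: $u^{i+1}v^{j+1}\equiv f_1(u)+f_2(v)$ for some $f_1\in\K(t,u)$ and $f_2\in\K(t,v)$. Then $J=f_2+\cK(0,v)F(0,v)$ is the second component of an invariant of weight $0$.

If there is also an invariant of weight $0$ that is rational and nonconstant, then $F$ is algebraic by Theorem~\ref{thm:inv}(a). No case-by-case step of the kind described in~\cite{BH} is required.

If instead all steps are small, then $(\partial_v\cK)^2\equiv\disc_v\cK$ and $(\partial_u\cK)^2\equiv\disc_u\cK$. So $(1/\disc_v\cK,\,1/\disc_u\cK)$ has weight $2$. Theorem~\ref{thm:inv}(b) with $\xi=v$ shows that $F$ is D-algebraic in all its variables. This recovers the D-algebraicity of decoupled models proved in~\cite{BBMR,Dreyfus}, without a conformal map or an elliptic parametrization.
\end{ex}

\subsection{A second functional equation}

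Combinatorial objects can often be decomposed in more than one way. For instance, an Ising triangulation with a two-coloured boundary can be peeled on either colour~\cite{CT}. The extra equations need not be of fixed-point type to be useful.

\begin{prop}\label{prop:second}
Let $F$ be the solution of~\eqref{eq:sys} with $r=2$. Suppose that $F$ is a zero of polynomials $E_1,\dots,E_N$ in $n$ unknowns, whose coefficients lie in the ring generated by $\K[u][[t]]$ and $\K[v][[t]]$. Suppose that the $n\times n$ minors of their Jacobian matrix at $F$ have no common prime factor in $\cO$ other than $t$, $u$ and $v$. Then $F$ is algebraic over $\K(t,u,v)$.
\end{prop}

After clearing denominators, system~\eqref{eq:sys} itself provides $n$ such polynomials and one nonzero minor. The hypothesis holds as soon as further equations provide a minor that is coprime to it, up to powers of $t$, $u$ and $v$.

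\begin{proof}
Take $s=1$. Let $\delta$ be a derivation of $\cM_u$ over $\LL(u)$, and let $\dt$ act coefficientwise on $\cM_u[[v]]$. It kills $\K[v][[t]]$, so it maps the coefficients of the $E_j$ into $\cR$. Apply $\dt$ to the equations $E_j(F)=0$. By Cramer's rule, $\mu\,\dt F\in\cR^n$ for each minor $\mu$. The greatest common divisor of the minors in $\cR$ is a power of $v$, so $v^e\dt F\in\cR^n$ for some $e$. Since $\dt F\in\cM_u[[v]]^n$, we get $\dt F\in\cR^n$.

By construction, $\dt(\Delta^\alpha F)=\Delta_*^\alpha(\dt F)$. Lemma~\ref{lem:contract} then gives $\dt F=0$. This holds for every $\delta$, so all the series $[v^j]F_i$ are algebraic over $\LL(u)$. Apply Theorem~\ref{thm:two}(a) with $u$ and $v$ exchanged.
\end{proof}

\section{Conclusion and future works}\label{sec:conclusion}

For systems of DDEs in any number of catalytic variables, algebraicity and D-algebraicity descend from $\K((t))(\bu)$ to $\K(t,\bu)$. In two variables they can be tested on one axis, and they follow from the existence of suitable invariants. Several questions are left open.

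\paragraph{Algorithmic part:} The proofs are not effective. They give no bound on the degree or on the differential order, and they do not produce explicit systems such as that of~\cite{BBM17}. It would be useful to have such bounds in terms of the data in the catalytic variable.

\paragraph{Theoretical part:} We do not know whether D-algebraicity in the catalytic variables alone always implies D-algebraicity in $t$. Theorem~\ref{thm:two}(c) proves this for separated equations, and Theorem~\ref{thm:main}(b) reduces the general case to the existence of an equation in $t$ with arbitrary coefficients. We have not addressed D-finiteness. Finally, one would like analogues of Theorems~\ref{thm:two} and~\ref{thm:inv} in three or more catalytic variables.

{\footnotesize
\begin{thebibliography}{99}
\bibitem{BBM11} O.~Bernardi and M.~Bousquet-M\'elou. Counting colored planar maps: algebraicity results. \emph{J. Combin. Theory Ser. B}, 101, 2011.
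\bibitem{BBM17} O.~Bernardi and M.~Bousquet-M\'elou. Counting coloured planar maps: differential equations. \emph{Comm. Math. Phys.}, 354, 2017.
\bibitem{BBMR} O.~Bernardi, M.~Bousquet-M\'elou and K.~Raschel. Counting quadrant walks via Tutte's invariant method. \emph{Comb. Theory}, 1, 2021.
\bibitem{BH} P.~Bonnet and C.~Hardouin. A Galois structure on the orbit of large steps walks in the quadrant. arXiv:2409.11084; long version arXiv:2405.03508.
\bibitem{BM} M.~Bousquet-M\'elou. Enumeration of three-quadrant walks via invariants: some diagonally symmetric models. \emph{Canad. J. Math.}, 75, 2023.
\bibitem{BMJ} M.~Bousquet-M\'elou and A.~Jehanne. Polynomial equations with one catalytic variable, algebraic series and map enumeration. \emph{J. Combin. Theory Ser. B}, 96, 2006.
\bibitem{CT} L.~Chen and J.~Turunen. Critical Ising model on random triangulations of the disk: enumeration and local limits. \emph{Comm. Math. Phys.}, 374, 2020.
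\bibitem{Dreyfus} T.~Dreyfus. Differential algebraic generating series of weighted walks in the quarter plane. \emph{S\'em. Lothar. Combin.}, 2023.
\bibitem{DEPR} T.~Dreyfus, A.~Elvey Price and K.~Raschel. Enumeration of weighted quadrant walks: criteria for algebraicity and D-finiteness. arXiv:2409.12806.
\bibitem{DHRS} T.~Dreyfus, C.~Hardouin, J.~Roques and M.~F. Singer. On the nature of the generating series of walks in the quarter plane. \emph{Invent. Math.}, 213, 2018.
\bibitem{Johnson} J.~Johnson. K\"ahler differentials and differential algebra. \emph{Ann. of Math.}, 89, 1969.
\bibitem{Manin} Yu.~I. Manin. Rational points on algebraic curves over function fields. \emph{Izv. Akad. Nauk SSSR Ser. Mat.}, 27, 1963.
\bibitem{NY} H.~Notarantonio and S.~Yurkevich. Systems of discrete differential equations, constructive algebraicity of the solutions. arXiv preprint, October 2023.
\bibitem{Popescu} D.~Popescu. General N\'eron desingularization and approximation. \emph{Nagoya Math. J.}, 104, 1986.
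\bibitem{Samuel} P.~Samuel. On unique factorization domains. \emph{Illinois J. Math.}, 5, 1961.
\bibitem{Tutte} W.~T. Tutte. Chromatic sums revisited. \emph{Aequationes Math.}, 50, 1995.
\bibitem{Zariski} O.~Zariski. Local uniformization on algebraic varieties. \emph{Ann. of Math.}, 41, 1940.
\end{thebibliography}
}

\end{document}
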